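\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{qst}{Question}

\title{The distortion of a cycle and an arbitrary transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine, up to universal constant factors, the $L_p$ distortion of every Cayley graph of $Sym_n$ with two generators one of which is a transposition, for all $1\le p\le 2$. For the cycle $(0\,1\ldots n-1)$ and the transposition $(0\;k)$, $k\le n/2$, the $L_1$ distortion has order $k$, $(n^2/k)^{1/3}$ or $\sqrt k$, with transitions at $k=n^{1/2}$ and $k=n^{4/5}$. The case $k=p=1$ is a theorem of Kravaris, who bounded the distortion by $1000$. We lower his bound to $6$ and show that it cannot be lowered below $2$.
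\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Write $c_p(G,d_S)$ for the bi-Lipschitz distortion into $L_p$ of a finite group $G$ with the word metric of a generating set $S$. For the symmetric groups this quantity is very sensitive to $S$, even when $|S|$ is bounded. Kassabov \cite{Kas} found bounded generating sets whose Cayley graphs are expanders, so their $L_1$ distortion is unbounded \cite{LLR}. In the other direction, Kravaris \cite[Theorem 1]{Kra} answered a question of Ostrovskii by proving that the cycle $c=(0\,1\ldots n-1)$ and the transposition $(0\;1)$ give $L_1$ distortion less than $1000$. Thus the symmetric groups have \textbf{Mixed-$L_1$ behavior} in the sense of Naor (see \cite{Kra}).

Kravaris's transposition exchanges two neighbors on the cycle. But $c$ and $(0\;k)$ generate $Sym_n$ whenever $\gcd(k,n)=1$, which suggests the following.

\begin{qst}
Which choices of a cycle and a transposition give bounded $L_1$ distortion? How large is the distortion for the other choices?
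\end{qst}

We answer both parts, for the whole range of targets from $L_1$ to $L_2$. Let $d_k$ be the word metric of $\{c,(0\;k)\}$.

\begin{theo}[Every cycle and transposition]\label{Main}
Let $n\ge3$ and $1\le k\le n/2$ be coprime, and let $1\le p\le2$. Then, with universal implied constants,
$$c_p(Sym_n,d_k)\asymp
\begin{cases}
n^{1-1/p}\,k^{2/p-1} & \text{if } 1\le k\le n^{1/2},\\
(n^2/k)^{1/3} & \text{if } n^{1/2}\le k\le n^{4/5},\\
\sqrt k & \text{if } n^{4/5}\le k\le n/2.
\end{cases}$$
\end{theo}

So the $L_1$ distortion first rises from $1$ to $n^{1/2}$, then falls to $n^{2/5}$, and then returns to $n^{1/2}$. Its order does not depend on the arithmetic of $k/n$. For Kravaris's generators the theorem gives $c_p\asymp n^{1-1/p}$. For these generators we also improve the constant at $p=1$.

\begin{theo}[The adjacent transposition]\label{Six}
For every $n\ge3$ we have $c_1(Sym_n,d_1)\le6$. Moreover, $\liminf_{n\to\infty}c_1(Sym_n,d_1)\ge2$.
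\end{theo}

We do not determine the best constant between $2$ and $6$, and we do not treat $p>2$.

\begin{coro}[All generating pairs containing a transposition]
Suppose that $g$ and a transposition $t$ generate $Sym_n$, $n\ge3$. Then one of $g,gt$ is an $n$-cycle and the other has two cycles, of lengths $k\le n-k$. The distortion $c_p(Sym_n,d_{\{g,t\}})$ is given by the formula of Theorem \ref{Main}. In particular, a sequence of such Cayley graphs embeds into $L_1$ with bounded distortion \textbf{if and only if} $k$ stays bounded.
\end{coro}

Indeed, by transitivity $g$ has either one cycle, which $t$ splits, or two cycles, which $t$ joins. Hence $\{g,t\}$ or $\{gt,t\}$ is conjugate to $\{c,(0\;k)\}$, and the word metrics of these two pairs agree up to a factor of $2$.

For every large $n$ there is an admissible $k\ge n/2-2$. So the Mixed-$L_1$ behavior of $\{Sym_n\}_n$ is already visible among these cubic graphs, without Kassabov's theorem.

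\subsection{Background}

For a finite metric space $(\mathcal M,d)$, the number $c_p(\mathcal M,d)$ is the infimum of those $D$ for which some $f:\mathcal M\to L_p$ satisfies $d(x,y)\le\|f(x)-f(y)\|_p\le D\,d(x,y)$ for all $x,y$. We use two classical facts about $1\le p\le2$. Hilbert space embeds isometrically into $L_p$, so $c_p\le c_2$. Also, $L_p$ with the metric $\|x-y\|_p^{p/2}$ embeds isometrically into Hilbert space (Schoenberg \cite{Sch}). Everything else is proved below.

\textbf{Notation:} Permutations act on $\z/n$ and are composed as functions. We put $t=(0\;k)$ and $d=d_k$. In the Cayley graph, $\sigma$ is joined to $t\sigma$ and $c^{\pm1}\sigma$. For real $s$, the distance from $s$ to $n\z$ is $|s|_n$, and $s_+=\max\{s,0\}$. All constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are universal. Theorem \ref{Main} is trivial for bounded $n$, so in its proof we assume that $n$ is large.

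\subsection{Overview of the proofs and paper organization}

We view a permutation as a row of tokens served by a moving head, as in Yadin's work on lampshufflers \cite{Yad} and in \cite{Kra}. The \textbf{new feature} when $k>1$ is that the head needs $k$ steps to pass from one gap between tokens to the next, and on the way it serves $k-1$ other gaps. It therefore acts as a parallel sorting network, and the metric mixes sums with maxima. Section \ref{Word} estimates this metric.

Following \cite{Kra}, our embedding is a direct sum of two maps. The first (Section \ref{Window}) detects the window in which the head has to work. It is a coset version of the interval embeddings of Naor--Peres \cite{NP} and Kravaris. The second (Section \ref{Disp}) detects how far the tokens move. It uses Kravaris's exponentials of pairwise differences, whose method goes back to \cite{ANV}. We smooth the token positions over $k$ steps of the head, which gains a factor $k^{1-1/p}$. Section \ref{Upper} deduces the upper bounds.

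Section \ref{Lower} proves the matching lower bounds by testing one Poincar\'e inequality on two families of permutations. Section \ref{Const} proves Theorem \ref{Six}, using the cyclic orientations of triples of tokens.

\section{\textbf{The word metric as parallel sorting}}\label{Word}

An \textbf{arrangement} is a bijection $x:\z\to\z$ with $x(a+n)=x(a)+n$. We say that \emph{token} $a$ occupies \emph{site} $x(a)$. \emph{Gap} $i$ lies between sites $i$ and $i+1$. The \emph{switch} $s_i$ exchanges the two tokens next to each of the gaps in $i+n\z$. For a \emph{head position} $h\in\z$ define $[x,h]\in Sym_n$ by
$$[x,h](a):=kx(a)-h \pmod n.$$
Every permutation has the form $[x,0]$, and each of $x(0),\dots,x(n-1)$ may be changed by a multiple of $n$ without affecting it. We have
\begin{equation}\label{moves}
[x,h]=c^{-h}[x,0],\qquad [s_ix,0]=(ki\;\;ki+k)\,[x,0].
\end{equation}
Call gap $i$ \emph{available} at $h$ if $ki\equiv h\pmod n$. In that case $[s_ix,h]=t[x,h]$. So paths in the Cayley graph correspond to sequences of \textbf{moves}, where a move changes $h$ by $\pm1$ or switches at an available gap.

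The \textbf{displacement} of a pair of arrangements $(x,y)$ is $u_a:=y(a)-x(a)$. It is $n$-periodic, and its sums and norms are taken over one period. Token $a$ crosses gap $i$ rightwards if $x(a)\le i<y(a)$, and leftwards if $y(a)\le i<x(a)$. The net number of rightward crossings is the same at all gaps, so it equals $\frac1n\sum_au_a$. The pair is \textbf{balanced} if this integer is $0$. Switches preserve balance. The \textbf{congestion} $C$ is the largest number of tokens that cross one gap rightwards. Clearly $C\le\|u\|_\infty$. Two tokens are \emph{inverted} if $x$ and $y$ order them differently.

A \textbf{window} is an interval $I\subset\z$ which is either \emph{full} ($|I|=n$) or \emph{short} ($|I|\le n/2$). A pair is \textbf{confined to $I$} if it is balanced and every gap crossed by a token is available at some point of $I$. For a full window this only means balanced. For a short window, the gaps available in $I$ join the sites into finite intervals, called \emph{runs}, and every token must stay in its run.

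Part (a) of the next lemma uses the zero-one principle and two-way bubble sort \cite{Knu}, together with the monotonicity of adjacent comparisons \cite{dB}. The inversion count in part (b) is in the spirit of \cite{DG}.

\begin{lemm}[Routing]\label{Route}
Let $(x,y)$ be confined to a window $I$ of size $\rho$, let $h,h'\in I$, and put $d=d([x,h],[y,h'])$.
\begin{enumerate}
\item[(a)] $d\lesssim\rho(1+C)+k\|u\|_\infty$. If $I$ is short, the last term may be omitted.
\item[(b)] $d\lesssim\rho\lambda+k\sum_{a:\,|u_a|>\lambda}|u_a|$ for every $\lambda\ge1$.
\end{enumerate}
\end{lemm}

\begin{proof}
A gap of the current arrangement is a \emph{descent} if its two tokens occur in the opposite order in $y$. To \emph{compare} at a gap is to switch there if it is a descent. Once no descent remains, balance forces the arrangement to be $y$. Bringing the head to $h'$ modulo $n$ will then cost at most $\rho$.

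\textbf{Part (a).} Put $U=\|u\|_\infty$. If $I$ is short, sweep the head across $I$ upwards $C$ times and then downwards $C$ times. If $I$ is full, move it up by $2kU+Cn$ steps and back again. In both cases compare at every position visited. The cost is as claimed, and we must show that the result is $y$.

Fix $r\in\z$. Color token $a$ black if $y(a)>r$ and white otherwise. It suffices to show that all white tokens end up to the left of all black ones, and from now on we track only the colors. The only gaps at which the colors can change lie in $[r-U,r+U]$. If $I$ is short, they also lie inside the run of site $r$. Call the gaps satisfying these conditions relevant.

Let $\nu(i)$ count the black tokens at sites $\le i$. A comparison at gap $i$ replaces $\nu(i)$ by $\max\{\nu(i-1),\nu(i+1)-1\}\le\nu(i)$. This operation is monotone in $\nu$, and the sorted pattern has the smallest possible $\nu$. So it is enough that some subsequence of our comparisons sorts the colors.

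A \emph{rightward pass} compares at all relevant gaps from left to right. For each $j$, it reduces by one the number of black tokens to the left of the $j$-th last white token, unless that number is already zero. Initially there are at most $C$ black tokens at sites $\le r$ and at most $C$ white tokens at sites $>r$. After $C$ rightward passes, therefore, at most $C$ white tokens have a black token to their left. By symmetry, $C$ leftward passes then finish the sorting. It remains to find these passes among our comparisons.

Suppose that $I$ is short and that gaps $i,i+1$ are available at $j,j'\in I$. Then $j'\equiv j+k$ and $|j'-j-k|<n$, so $j'=j+k$. Hence each upward sweep contains a rightward pass, and each downward sweep contains a leftward pass.

Suppose that $I$ is full. Choose $h_1\in[h,h+n)$ with $h_1\equiv k(r-U)$. On the way up, gap $r-U+s$ is compared at the head positions
$$h_1+jn+ks\qquad(0\le j<C,\;\;0\le s\le2U).$$
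Each $j$ gives a rightward pass. Since $n>k$, pass $j+1$ reaches gap $i$ only after pass $j$ has treated the gaps up to $i+1$. Comparisons at non-adjacent gaps commute, so the effect is that of $C$ successive passes. Likewise, the way down contains $C$ leftward passes.

\textbf{Part (b).} Let $K$ be the number of inverted pairs, counted modulo translation by $n$. We first show that
\begin{equation}\label{inv}
d\lesssim\rho+kK.
\end{equation}
To \emph{repair} an available gap $i$, do nothing unless it is a descent. If it is, switch, move the head by $k$, repair gap $i+1$, move by $-2k$, repair gap $i-1$, and move by $k$. Each switch removes one inversion and accounts for $4k+1$ moves. A switch at $i$ can create descents only at $i\pm1$ modulo $n$. By induction on the number of inversions, a completed repair thus leaves no descent at $i$ and creates no new descent. All initial descents are available in $I$. Sweeping $I$ once and repairing at each position proves \eqref{inv}.

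Call token $a$ \emph{slow} if $|u_a|\le\lambda$, and \emph{fast} otherwise. We define an intermediate arrangement $x'$. Starting from $x$, repeatedly exchange (periodically) two slow tokens that are consecutive among the slow tokens and are not in their $y$-order. At the end the slow tokens are in their $y$-order and the fast ones have not moved. These exchanges preserve balance and, for short $I$, take place inside runs. So $(x,x')$ and $(x',y)$ are confined to $I$.

Each pair is exchanged at most once, and inverted slow tokens start within distance $2\lambda$ of each other. Hence a slow token advances, in either direction, by no more slow sites than lie within distance $2\lambda$ of it in that direction. Thus $\|x'-x\|_\infty\le2\lambda$, and by (a) the passage from $x$ to $x'$ costs $O(\rho\lambda)$.

In the pair $(x',y)$, slow tokens have displacement at most $3\lambda$ and every inversion involves a fast token. Charge each inversion to a fast member $a$ for which $|u_a|$ is largest. Its other member starts within distance $4|u_a|$ of $a$. So there are at most $8\sum_{a\text{ fast}}|u_a|$ inversions, and \eqref{inv} finishes the proof.
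\end{proof}

\begin{lemm}[Two obstructions to fast routing]\label{Slow}
Let $x,y$ be arrangements and put $d=d([x,0],[y,0])$.
\begin{enumerate}
\item[(a)] $d+k\ge\frac k2|u_a-u_b|_n$ for all tokens $a,b$.
\item[(b)] Suppose that $y$ is obtained from $x$ by periodically permuting a block of $\ell$ consecutive sites, where $n/(4k)\le\ell\le n/2$. Then $d+k\gtrsim\frac n\ell\|u\|_1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Follow a shortest path by moves, starting from $x$ with the head at $0$. The resulting displacement $u'$ satisfies $\|u'\|_1\le2d$, and $u'_a\equiv u_a+s\pmod n$ for some $s$ independent of $a$ with $|s|\le n/2$.

Cut the path into at most $d/k+1$ stretches of at most $k$ moves. During one stretch, all switches are made at head positions in an interval $J$ of $k$ integers. Since $k\le n/2$, two adjacent gaps cannot both be available in $J$. So the net effect of a stretch is a product of disjoint switches. This gives $\|u'\|_\infty\le d/k+1$, and (a) follows.

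For (b), the tokens outside the block have $|u'_a|\ge|s|$, so $|s|\le4d/n$. Tokens of the block have $|u_a|=|u_a|_n\le\ell$, so $|u_a|\le\min\{|u'_a|,\ell\}+|s|$. Along the path, consider the sum over the $\ell$ tokens of the block of their current absolute displacements, each truncated at $\ell$. Only switches within a fixed set of $3\ell$ consecutive gaps affect this sum. Each translate $J+jn$ contains exactly one multiple of $k$, so at most $3\ell k/n+2\lesssim\ell k/n$ of these gaps are available in $J$. Hence a stretch changes the sum by $O(\ell k/n)$, and
$$\|u\|_1\lesssim\Big(\frac dk+1\Big)\frac{\ell k}n+\ell|s|\lesssim\frac\ell n(d+k).\qedhere$$
\end{proof}

\section{\textbf{Embedding the 1st term: the window of the head}}\label{Window}

For an interval $J$, let $H_J$ be the group generated by the transpositions $(j\;\;j+k)$, $j\in J$. Put $L=\lfloor n/8\rfloor$ and $H=H_{[0,L]}$. Every element of $H$ fixes more than $n/2$ points. In particular, for each $\sigma$ the cosets $Hc^j\sigma$, $j\in\z/n$, are distinct. For $\sigma,\tau\in Sym_n$, call $j\in[0,L]$ \emph{matched} if $Hc^j\sigma=Hc^{j'}\tau$ for some $j'\in[0,L]$. Let $R=R(\sigma,\tau)$ be the number of unmatched $j$.

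\begin{lemm}[A match gives a short window]\label{Match}
If $R\le L$, then we can write $\sigma=[x,0]$ and $\tau=[y,h]$ with $(x,y)$ confined to a short window $I\ni0,h$ of size at most $R+1$. Moreover, $\|u\|_\infty\le n/2$, and $u_a=0$ for at least half of the tokens.
\end{lemm}

\begin{proof}
Put $g=\tau\sigma^{-1}$. If $j$ is matched with $j'$, then $h=j'-j$ lies in $[-j,L-j]$ and
$$c^hg\in c^{-j}Hc^j=H_{[-j,L-j]}.$$
As $c^hg$ fixes more than half of the points and $|h|\le L$, the value of $h$ is the same for all matches.

The edges $\{j,j+k\}$ with $|j|\le L$ form a proper subgraph of an $n$-cycle, hence a forest. For $J\subset[-L,L]$, the group $H_J$ consists of the permutations that preserve every component of the subforest indexed by $J$. Paths in a forest are unique, so $H_J\cap H_{J'}=H_{J\cap J'}$ for such intervals.

Let $j_1$ and $j_2$ be the least and the greatest matched index, and put $I=[-j_1,L-j_2]$. Then $0,h\in I$ and $c^hg\in H_I$. Also $|I|\le R+1$, because $j_2-j_1\ge L-R$. Write $\sigma=[x,0]$. By \eqref{moves}, $\tau=[y,h]$ where $y$ is obtained from $x$ by switches available in $I$. These involve at most $L+1$ gaps per period, which gives the remaining assertions.
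\end{proof}

\begin{lemm}[Embedding the 1st term]\label{First}
There is an $O(1)$-Lipschitz map $\Lambda_p:Sym_n\to L_p$ such that for all $\sigma\ne\tau$,
$$\|\Lambda_p(\sigma)-\Lambda_p(\tau)\|_p\gtrsim(R+1)^{1/p}.$$
For $p=2$ we may also require $\|\Lambda_2(\sigma)-\Lambda_2(\tau)\|_2\gtrsim(R+1)^{3/2}/\sqrt n$.
\end{lemm}

\begin{proof}
Given weights $w_j$ supported on $[0,L]$, map $\sigma$ to $\sum_jw_j\delta_{Hc^j\sigma}\in\ell_p(H\backslash Sym_n)$. This map is constant across $t$-edges, since $c^jtc^{-j}\in H$ for $j\in[0,L]$. Across a $c$-edge it changes by $(\sum_j|w_j-w_{j-1}|^p)^{1/p}$. The distance between the images of $\sigma$ and $\tau$ is at least $(\sum_{j\text{ unmatched}}|w_j|^p)^{1/p}$.

Take $w_j=1$ on $[0,L]$ and form the direct sum with $\sigma\mapsto\delta_\sigma$. For $p=2$ add a third summand with $w_j=\min\{j+1,L+1-j\}/\sqrt n$. Any $R$ of these weights have sum of squares $\gtrsim R^3/n$.
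\end{proof}

\section{\textbf{Embedding the 2nd term: smoothed displacements}}\label{Disp}

\begin{lemm}[Embedding the 2nd term]\label{Second}
There is an $O(1)$-Lipschitz map $F_p:Sym_n\to L_p$ with the following property. Any $\sigma,\tau$ can be written as $\sigma=[x,0]$ and $\tau=[y,h]$, where $(x,y)$ is confined to a window $I\ni0,h$ with $|I|\lesssim R+1$, $\|u\|_\infty\le2n$, and
$$\|F_p(\sigma)-F_p(\tau)\|_p\gtrsim k^{1-1/p}\,V,\qquad V:=\Big(\sum_a(|u_a|-2)_+^p\Big)^{1/p}.$$
\end{lemm}

\begin{proof}
Let $k^{*}$ be the inverse of $k$ modulo $n$. For $j\in\z/n$ put
$$\eta(j):=(1-|j|_n/k)_+,\qquad\theta(j):=k^{*}j+\eta(j)\in\real/n\z.$$
Define
$$F_p(\sigma):=(kn)^{1-1/p}\Big(e^{2\pi\sqrt{-1}\,(\theta(\sigma(a))-\theta(\sigma(b)))/n}\Big)_{a,b\in\z/n},$$
with each complex coordinate regarded as two real ones. Writing $z_a=\theta(\tau(a))-\theta(\sigma(a))$, we have
\begin{equation}\label{pairs}
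\|F_p(\sigma)-F_p(\tau)\|_p^p\asymp\frac{k^{p-1}}n\sum_{a,b}|z_a-z_b|_n^p.
\end{equation}

\textbf{Upper bound.} Since $\theta(0)=\theta(k)=1$, the map is constant across $t$-edges. If $\tau=c\sigma$, then $z_a=k^{*}+\eta(\sigma(a)+1)-\eta(\sigma(a))$. The increments of $\eta$ have size at most $1/k$, and at most $2k$ of them are nonzero. So \eqref{pairs} is $O(k^{p-1}\cdot k\cdot k^{-p})=O(1)$.

\textbf{Lower bound.} Put $e_a=\eta(\tau(a))-\eta(\sigma(a))\in[-1,1]$. For any representation $\sigma=[x,0]$, $\tau=[y,h]$,
$$z_a-z_b\equiv u_a-u_b+e_a-e_b\pmod n.$$

\textbf{CASE A: $R\le L$.} Use the representation from Lemma \ref{Match}. Each of the at least $n/2$ tokens $b$ with $u_b=0$ satisfies $|z_a-z_b|_n\ge(|u_a|-2)_+$ for all $a$. Now apply \eqref{pairs}.

\textbf{CASE B: $R=L+1$.} Take the full window $I=[0,n-1]$. Fix $b$ minimizing $\sum_a|z_a-z_b|_n^p$. Write $\sigma=[x,0]$, $\tau=[y^0,0]$ and $u^0=y^0-x$. Changing the values of $y^0$ by multiples of $n$, we may assume that
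$$v_a:=u^0_a-u^0_b+e_a-e_b\in[-n/2,n/2]\quad\text{for all }a.$$
By \eqref{pairs} and the choice of $b$, $\|F_p(\sigma)-F_p(\tau)\|_p\gtrsim k^{1-1/p}\|v\|_p$.

The mean $\mu$ of $u^0$ is an integer. Put $y=y^0-\mu$ and choose $h\in I$ with $h\equiv-k\mu$. Then $\tau=[y,h]$ and $(x,y)$ is balanced. With bars denoting means, $u=(v-\bar v)-(e-\bar e)$. Hence $\|u\|_\infty\le n+2$ and $V\le\|v-\bar v\|_p\le2\|v\|_p$.
\end{proof}

\section{\textbf{Combining the two terms: the upper bounds in Theorem \ref{Main}}}\label{Upper}

The map $\Lambda_p\oplus F_p$ is $O(1)$-Lipschitz. Fix $\sigma\ne\tau$ and let $\psi$ be the distance between their images. Take the representation from Lemma \ref{Second} and put $\rho=|I|\le n$. Then
$$\rho^{1/p}\lesssim\psi\qquad\text{and}\qquad k^{1-1/p}V\lesssim\psi.$$

\textbf{The first range.} Apply Lemma \ref{Route}(b) with $\lambda=4+(k/n)^{1/p}V$. If $|u_a|>\lambda$ then $|u_a|\le2(|u_a|-2)$, so
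$$\sum_{|u_a|>\lambda}|u_a|\le4\lambda^{1-p}V^p\le4(n/k)^{1-1/p}V.$$
Therefore
$$d(\sigma,\tau)\lesssim\rho+n^{1-1/p}k^{1/p}V\lesssim n^{1-1/p}\psi+n^{1-1/p}k^{2/p-1}\psi.$$
As $p\le2$, this proves $c_p\lesssim n^{1-1/p}k^{2/p-1}$.

\textbf{The second and third ranges.} Since $c_p\le c_2$, we may take $p=2$. The $C$ tokens that cross a most congested gap rightwards start at distinct sites, so in a suitable order their displacements are at least $1,2,\dots,C$. As $\|u\|_\infty\le2n$, each residue class of tokens occurs at most twice among them. Thus $\sum_{j\le C}(j-2)_+^2\le2V^2$, which gives $C\lesssim1+V^{2/3}$. Also $\|u\|_\infty\le V+2$, and $k\le\rho$ if the window is full. Lemma \ref{Route}(a) now yields
$$d(\sigma,\tau)\lesssim\rho+\rho V^{2/3}+kV.$$
We have $V\lesssim\psi/\sqrt k$, and Lemma \ref{First} gives both $\rho^{1/2}\lesssim\psi$ and $\rho^{3/2}\lesssim\sqrt n\,\psi$. Multiplying the last two bounds shows that $\rho\lesssim n^{1/4}\psi$. Moreover $\rho^3\le n^{3/2}\rho^{3/2}\lesssim n^2\psi$. Consequently
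$$d(\sigma,\tau)\lesssim\big(n^{1/4}+(n^2/k)^{1/3}+\sqrt k\big)\psi.$$
The first summand is smaller than the second, and the second is at least the third exactly when $k\le n^{4/5}$. This proves the remaining upper bounds.

\section{\textbf{The lower bounds in Theorem \ref{Main}}}\label{Lower}

Let $A$ be the additive group of $N\times m$ matrices over $\z/q$, where $q\ge2$. Consider three independent random elements of $A$.
\begin{itemize}
\item $X$ is uniform.
\item The \textbf{small step} $\xi$ has independent rows. In each row, one uniformly chosen entry is $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$, and the other entries vanish.
\item The \textbf{large step} $\zeta$ is uniform on one uniformly chosen row and vanishes elsewhere.
\end{itemize}
The next inequality is a common variant of the metric cotype inequality for Hilbert space of Mendel--Naor \cite{MN} (the case $m=1$) and the metric Kwapie\'n--Sch\"utt inequality of Naor--Schechtman \cite{NS} (the case $q=2$). We prove it by their Fourier method, which was recently applied to lamplighter groups in \cite{ACC}.

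\begin{lemm}[Poincar\'e inequality]\label{Poin}
For $1\le p\le2$ and $f:A\to L_p$,
$$\e\|f(X+\zeta)-f(X)\|_p^p\lesssim\Big(1+\frac{mq^2}N\Big)\e\|f(X+\xi)-f(X)\|_p^p.$$
\end{lemm}

\begin{proof}
By Schoenberg's theorem we may assume $p=2$. By Parseval's identity it then suffices to compare $1-\e\chi(\zeta)$ with $1-\e\chi(\xi)$ for a character $\chi$. Suppose that $\chi$ is nontrivial on exactly $r$ rows. Then $1-\e\chi(\zeta)=r/N$. A nontrivial row with frequencies $\omega_1,\dots,\omega_m$ contributes to $\e\chi(\xi)$ the factor
$$\frac1m\sum_j\cos^2(\pi\omega_j/q)\in\Big[0,1-\frac4{mq^2}\Big].$$
So $1-\e\chi(\xi)\gtrsim\min\{1,r/(mq^2)\}$, and the claim follows from $r\le N$.
\end{proof}

Put $D=c_p(Sym_n,d)$. We will assign to each $X\in A$ an ordering of $n$ tokens on the sites $0,\dots,n-1$, extended periodically to an arrangement $x_X$. Any two such arrangements form a balanced pair. For $\sigma_X=[x_X,0]$, Lemma \ref{Poin} and Jensen's inequality give
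\begin{equation}\label{test}
\e\,d(\sigma_X,\sigma_{X+\zeta})\lesssim D\Big(1+\frac{mq^2}N\Big)^{1/p}\big(\e\,d(\sigma_X,\sigma_{X+\xi})^2\big)^{1/2}.
\end{equation}

\subsection{The first and second ranges: rotating belts}

Put $m=\lceil n/(8k)\rceil\asymp n/k$. Let $q=2$ if $k\le\sqrt n$, and $q=\lceil2(k^2/n)^{1/3}\rceil$ otherwise. Set $\ell=mq$. For large $n$ we have $n/(4k)\le\ell\le n/2$. Let $N=\lfloor n/\ell\rfloor\asymp k/q$.

Choose a bijection $\beta:\z/q\to\{0,\dots,q-1\}$ with $|\beta(z+1)-\beta(z)|\le2$ for all $z$, for instance by listing the even numbers upwards and then the odd numbers downwards. Name $N\ell$ of the tokens by triples $(i,j,z)$ with $0\le i<N$, $0\le j<m$ and $z\in\z/q$. In $x_X$, place token $(i,j,z)$ at the site
$$i\ell+j+m\,\beta(z+X_{ij}).$$
The other tokens occupy the remaining sites in a fixed order. Thus each of $N$ blocks of length $\ell$ consists of $m$ interleaved belts, and $X_{ij}$ rotates belt $j$ of block $i$.

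A small step turns at most one belt in each block, by one notch. So $\|u\|_\infty\le2m$ and $C\le2$, and by Lemma \ref{Route}(a) its length is $O(n+km)=O(n)$.

A large step sends every token of one block to a uniform site of its belt. So $\e\|u\|_1\gtrsim\ell^2$, and Lemma \ref{Slow}(b) gives $\e\,d(\sigma_X,\sigma_{X+\zeta})+k\gtrsim n\ell$.

Insert these estimates into \eqref{test}. The additive term $k\le Dn$ is absorbed by the right-hand side, and we obtain
$$D\gtrsim\frac{nq}k\Big(1+\frac{nq^3}{k^2}\Big)^{-1/p}.$$
This has order $n^{1-1/p}k^{2/p-1}$ when $k\le\sqrt n$, and order $(n^2/k)^{1/3}$ when $k\ge\sqrt n$.

\subsection{The third range: tokens with random keys}

Assume $k\ge n^{4/5}$. Take $m=1$, $N=k$ and $q=\lfloor\sqrt k\rfloor$, so that $mq^2\le N$. Declare $k$ tokens \emph{mobile}, and give mobile token $a$ the key $|X_a|_q\le q/2$. Give the other $n-k$ tokens fixed keys, spread as evenly as possible over $\{0,\dots,q-1\}$. Each value is then the fixed key of between $n/(4q)$ and $2n/q$ tokens. Let $x_X$ list the tokens by increasing key, with ties broken by a fixed order.

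Let $B_j$ count the mobile tokens with key $j$ in $x_X$, and put $B=\max_jB_j$. We have $\e B_j\le2k/q$ and $\sum_j\operatorname{Var}B_j\le k$. Hence $(\e B^2)^{1/2}\le2k/q+\sqrt k\lesssim q$.

A small step changes each key by at most $1$, so the initial keys of inverted tokens differ by at most $2$. This gives $\|u\|_\infty\le5(2n/q+B)$. At any gap, the tokens crossing rightwards and those crossing leftwards form two families of equal size, and each member of one is inverted with each member of the other. Tokens with fixed keys are never inverted with each other, so one of the families is entirely mobile. Its initial keys take at most five values, so $C\le5B$. By Lemma \ref{Route}(a),
$$d(\sigma_X,\sigma_{X+\xi})\lesssim n(1+B)+kn/q,\qquad\text{hence}\qquad\big(\e\,d(\sigma_X,\sigma_{X+\xi})^2\big)^{1/2}\lesssim nq.$$

A large step resamples the key of one mobile token $a$. With probability $\gtrsim1$ that key changes by at least $q/8$, and then $|u_a|\gtrsim n$. There are $\gtrsim n$ tokens $b$ with key greater than $q/2$. They occupy the last sites and have $u_b=0$, so also $n-|u_a|\gtrsim n$. On this event, therefore, $|u_a-u_b|_n\gtrsim n$. Lemma \ref{Slow}(a) gives $\e\,d(\sigma_X,\sigma_{X+\zeta})+k\gtrsim kn$.

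By \eqref{test}, $D\gtrsim k/q\ge\sqrt k$. This completes the proof of Theorem \ref{Main}. \qed

\section{\textbf{The adjacent transposition: proof of Theorem \ref{Six}}}\label{Const}

Now $k=1$ and $n\ge3$ is arbitrary. A permutation $\sigma$ is a cyclic order of $n$ tokens together with a head, which sits in the gap between $\sigma^{-1}(0)$ and $\sigma^{-1}(1)$. A move shifts the head to a neighboring gap or exchanges the two tokens next to it.

\begin{obs}[Insertion sort]\label{Ins}
Suppose that an arc of $s+2$ tokens is to be reordered, with $K$ inverted pairs, and that $J$ of its tokens are inverted with some token on their left. The head can do this, going from the first inner gap of the arc to the last, in $s+3K-2J$ moves. With any prescribed initial and final inner gaps, $2s+3K$ moves suffice.
\end{obs}

\begin{proof}
Advance through the $s+1$ inner gaps, inserting each new token into the sorted part on its left. Carrying it past $j\ge1$ tokens and returning costs $3j-2$ moves. This gives the first claim. For the second, number the inner gaps $0,\dots,s$. To start at gap $i$ and finish at gap $i'$ costs $s+i-i'$ extra moves, or $s-i+i'$ with the mirror procedure. One of these numbers is at most $s$.
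\end{proof}

\subsection{The embedding}

Let $\Phi(\sigma)\in\{0,1\}^{\binom n3}$ record the cyclic orientation of every triple of tokens. Then $\Phi(c\sigma)=\Phi(\sigma)$ and $\|\Phi(t\sigma)-\Phi(\sigma)\|_1=n-2$. To transfer part of the cost of a $t$-edge to the $c$-edges, put
$$\Psi(\sigma):=\frac9{n-2}\Big(\frac56\Phi(\sigma)+\frac16\Phi(t\sigma)\Big).$$
This point is at distance $3/2$ from $\frac9{n-2}\Phi(\sigma)$. So $\Psi$ changes by at most $3$ across a $c$-edge. Across a $t$-edge it changes by exactly $6$. Let $T=\|\Phi(\sigma)-\Phi(\tau)\|_1$ be the number of reversed triples. Then
\begin{equation}\label{triples}
\|\Psi(\sigma)-\Psi(\tau)\|_1\ge\max\Big\{\frac{6T}{n-2},\;\frac{9T}{n-2}-3\Big\},
\end{equation}
where the first bound holds coordinate by coordinate and the second is the triangle inequality.

Let $W(\sigma)$ be the set of contiguous subwords of length $\lfloor n/2\rfloor$ of the word $\sigma^{-1}(2)\cdots\sigma^{-1}(n-1)$. It has at least $(n-2)/2$ elements. It does not change across a $t$-edge, and across a $c$-edge it loses one word and gains one. Hence
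$$f:=\Psi\oplus\tfrac32\mathbf 1_{W}$$
is a $6$-Lipschitz map into $\ell_1$. We show that $d(\sigma,\tau)\le\|f(\sigma)-f(\tau)\|_1$.

\textbf{CASE 1: $W(\sigma)\cap W(\tau)\ne\emptyset$.} Any two words in $W(\sigma)$ overlap, and no token is repeated. So the common words are exactly the subwords of length $\lfloor n/2\rfloor$ of a single common subword $z$. Put $s=n-2-|z|$, so that $|W(\sigma)\triangle W(\tau)|=2s$. In both $\sigma$ and $\tau$, the $s+2$ tokens outside $z$ form an arc with the head at an inner gap. Let $K$ count the inverted pairs in this arc. Each of them forms a reversed triple with each token of $z$, so $T\ge K(n-2)/2$. By Observation \ref{Ins} and \eqref{triples},
$$d(\sigma,\tau)\le2s+3K\le2s+\frac{6T}{n-2}\le\|f(\sigma)-f(\tau)\|_1.$$

In the remaining cases $W(\sigma)\cap W(\tau)=\emptyset$, so the second summand of $f$ contributes at least $\frac32(n-2)$.

\textbf{CASE 2: the cyclic orders differ by moving at most one token.} If they are equal, then $d(\sigma,\tau)\le n/2\le\frac32(n-2)$. Otherwise one token moves past $j$ others, where we may take $1\le j\le(n-1)/2$. Then $T=j(n-1-j)$, so $\Psi$ contributes at least $3j$. Going to the token, carrying it, and going to the final gap shows that
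$$d(\sigma,\tau)\le\frac n2+(2j-1)+\frac n2\le3j+\frac32(n-2).$$

\textbf{CASE 3: all other pairs.} For each token $a$, apply Observation \ref{Ins} to the arc of the other $n-1$ tokens. Here $s=n-3$, and $J\ge2$ because we are not in Case 2. The number $K_a$ of inverted pairs is the number of reversed triples containing $a$, so its average over $a$ is $3T/n$. As $a$ varies, the first inner gap of the arc runs through all gaps of $\sigma$, and the last runs through all gaps of $\tau$. So the initial and final trips of the head each have average length at most $n/4$. Averaging over $a$ and using \eqref{triples},
$$d(\sigma,\tau)\le\frac{9T}n+(n-3)-4+\frac n2\le\Big(\frac{9T}{n-2}-3\Big)+\frac32(n-2)\le\|f(\sigma)-f(\tau)\|_1.$$
This proves $c_1(Sym_n,d_1)\le6$.

\subsection{The lower bound}

We use the standard obstruction given by large complete bipartite graphs. Fix $r\ge2$, let $n$ be large, and put $M=\lfloor n/10\rfloor$. For $1\le i\le r$ define
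$$\alpha_i=(2i\;\;2i+1),\qquad\sigma_i=c^M\alpha_ic^{-M},\qquad\tau_i=c^{-M}\alpha_i.$$
Since $\alpha_i$ commutes with $\sigma_j$, we have $\tau_i\sigma_j^{-1}=\alpha_jc^{-M}\alpha_i$. So $d(\sigma_j,\tau_i)\le M+O(r)$.

For $i\ne j$, let $g$ be $\sigma_i\sigma_j^{-1}$ or $\tau_i\tau_j^{-1}$. It moves exactly four points, all within $O(r)$ of $\pm M$. Consider a word for $g$ of length less than $2M$. By \eqref{moves} it gives $g=c^{-h}w$, where $h$ is the final head position and $w$ is a product of fewer than $n/5$ transpositions $(v\;\;v+1)$ at positions $v$ visited by the head. Since $g$ and $w$ have a common fixed point and $|h|<n$, we get $h=0$. So the head travels to within $O(r)$ of $\pm M$ and returns. Hence $d(\sigma_i,\sigma_j)$ and $d(\tau_i,\tau_j)$ are at least $2M-O(r)$.

By Schoenberg's theorem, $L_1$ distances are squared Hilbert distances. Hence every $f:Sym_n\to L_1$ satisfies
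$$\sum_{i,j}\|f(\sigma_i)-f(\sigma_j)\|_1+\sum_{i,j}\|f(\tau_i)-f(\tau_j)\|_1\le2\sum_{i,j}\|f(\sigma_i)-f(\tau_j)\|_1.$$
It follows that
$$c_1(Sym_n,d_1)\ge\frac{r-1}r\cdot\frac{2M-O(r)}{M+O(r)}.$$
Letting $n\to\infty$ and then $r\to\infty$ completes the proof of Theorem \ref{Six}. \qed

\end{document}
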